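# Uniqueness and nonuniqueness results for the Boussinesq system with horizontal viscosity in dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional Boussinesq system with horizontal viscosity and no thermal diffusion. For an $H^1$ initial velocity, we prove that there is exactly one global Leray solution if the $L^p$ norms of the initial temperature and vorticity grow at most like $p^{3/2}$ and $p^2$. In the condition on the vorticity, $L^p$ may be replaced by $L^1$ in the horizontal variable. This allows unbounded temperatures, all velocities in $H^{3/2}$, and some vorticities that lie in no $L^p$ with $p>2$. We then show that the exponent $2$ in the underlying uniqueness criterion is optimal: for every $\alpha>2$ we construct two solutions, with the same data and external force, whose vorticities have $L^p$ norms $O(p^\alpha)$.

## 1. Introduction

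The Boussinesq system models a fluid driven by the buoyancy of a quantity that it transports. In geophysical regimes the vertical viscosity is often neglected, which leads to the following system on $\mathbb R^2$, with $\nu>0$:
$$
\begin{cases}\partial_t\theta+u\cdot\nabla\theta=0,\\ \partial_tu+u\cdot\nabla u-\nu\partial_1^2u+\nabla\Pi=\theta e_2+f,\\ \operatorname{div}u=0.\end{cases}\tag{1}
$$
Here $\theta$ is the temperature, $u=(u^1,u^2)$ the velocity, $\omega=\partial_1u^2-\partial_2u^1$ the vorticity, and $f$ an external force. We use the norms
$$
\|g\|_{Y^\alpha}:=\sup_{p\ge2}p^{-\alpha}\|g\|_{L^p},\qquad \|v\|_{\mathcal E^k_t}:=\|v\|_{L^\infty_t(H^k)}+\|\partial_1v\|_{L^2_t(H^k)},
$$
where the subscript $t$ refers to the time interval $[0,t]$.

With full viscosity and $f=0$, global regularity is due to Chae [C] and Hou and Li [HL]. System (1) with $f=0$ was first studied by Danchin and Paicu [DP]. For $(\theta_0,u_0)\in L^2\times H^1$, they constructed a global solution with $\theta\in L^\infty(L^2)$ and $u\in\mathcal E^1_T$ for all $T$. (Theorem 3 of their arXiv version contains the word "unique", but only existence is proved there.) Their main theorem gives uniqueness if in addition
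$$
\theta_0\in H^s\cap L^\infty\ \text{ for some } s>\tfrac12,\qquad \omega_0\in Y^{1/2}.
$$
Larios, Lunasin and Titi [LLT], working on the torus, removed the $H^s$ assumption and kept $\theta_0\in L^\infty$, $\omega_0\in Y^{1/2}$. To our knowledge, this is the best available uniqueness result for (1). Striated data are treated in [PZ].

When $\theta\equiv0$, the condition $u_0\in H^1$ suffices for uniqueness [LZZ], even among finite energy solutions [DW]. See also [ZW], which we know only through the account in [DW].

We call *Leray solution* a distributional solution of (1) that is weakly continuous in $L^2$, has $u\in\mathcal E^0_T$, and satisfies for all $t$ and all $p\in[2,\infty)$
$$
\|\theta(t)\|_{L^p}\le\|\theta_0\|_{L^p},\qquad \|u(t)\|_{L^2}^2+2\nu\int_0^t\|\partial_1u\|_{L^2}^2\le\|u_0\|_{L^2}^2+2\int_0^t\!\!\int(\theta e_2+f)\cdot u .
$$
Any solution with $\theta\in L^\infty_T(L^2)$, $u\in\mathcal E^1_T$ and $f\in L^1_T(L^2)$ is a Leray solution. Indeed $\partial_tu\in L^1_T(L^2)$, and the results recalled in Subsection 4.2 apply to $\theta$.

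Let $\mathcal L_p:=L^p(\mathbb R^2)+L^1_{x_1}(L^p_{x_2})$, with the usual norm of a sum of spaces. In mixed norms, the $x_2$ norm is taken first.

**Theorem 1.** *Let $f=0$ and $\theta_0\in Y^{3/2}$. Let $u_0\in H^1$ be divergence free, with*
$$
\sup_{p\ge4}\,p^{-2}\|\omega_0\|_{\mathcal L_p}<\infty.\tag{2}
$$
*Then (1) has exactly one global Leray solution. For all $T>0$ it satisfies $u\in\mathcal E^1_T$ and $\sqrt t\,\omega\in L^\infty_T(Y^2)$. If $\omega_0\in Y^2$, then $\omega\in L^\infty_T(Y^2)$.*

*Remark 1.* Condition (2) holds in each of the following cases.

- $\omega_0\in Y^2$.
- $u_0\in H^{3/2}$. Indeed $\|\omega_0\|_{L^2_{x_1}(L^p_{x_2})}\le C\sqrt p\,\|\omega_0\|_{H^{1/2}}$, and $L^2\subset L^1+L^p$ uniformly in $p$. On the Sobolev scale, the hypothesis of [DP, LLT] requires $u_0\in H^2$.
- $|\omega_0(x)|\le C/|x|$. Indeed $\|\omega_0(x_1,\cdot)\|_{L^p}\le C|x_1|^{-1+1/p}$, so $\|\omega_0\|_{\mathcal L_p}\le Cp$. Thus $\omega_0$ need not belong to any $L^p$ with $p>2$.

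Uniqueness comes from the following criterion.

**Theorem 2.** *Let $f\in L^1_T(L^2\cap L^4)$ and $\theta_0\in Y^{3/2}$. If a Leray solution satisfies $u\in\mathcal E^1_T$ and $\omega\in L^1_T(Y^2)$, then it is the only Leray solution on $[0,T]$ with the same data and force.*

The exponent $2$ cannot be increased.

**Theorem 3.** *Let $\alpha>2$. There exist $T>0$, a continuous compactly supported $\theta_0$, and a force $f\in\bigcap_{2\le p<\infty}L^\infty_T(L^p)$ such that (1) with data $(\theta_0,0)$ has two distinct Leray solutions. Both satisfy $u\in\mathcal E^1_T$ and $\omega\in L^\infty_T(Y^\alpha)$.*

*Remark 2.* Theorem 3 uses a force, as does Vishik's theorem for the Euler equations [V]. It does not show that (2) is optimal when $f=0$. The second system of [DP], with horizontal diffusivity, is not considered here.

The exponent $2$ has a simple origin. Horizontal viscosity controls every entry of $\nabla u$ except $\partial_2u^1$. This entry separates nearby particles only at the rate $|\partial_1u^2\,\partial_2u^1|^{1/2}$. Since Yudovich's argument tolerates a rate of size $p$ in $L^p$, one can afford $\partial_2u^1$ of size $p^2$.

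As in [LLT], we compare temperatures in $H^{-1}$. The new point is to give the vertical derivative the weight $1/p$. Related ideas for kinetic equations appear in [M, BBC, I].

For Theorem 3, we realize this separation rate by a sequence of Smale horseshoes, each of which triggers the next through the buoyancy force. Chains of amplifications at separated scales also occur in forced blow-up constructions such as [CM]. We use Golovkin's device of looking for two solutions of the form $U\pm w$ (see [DM]).

Theorems 1 and 2 are proved in Section 2, and Theorem 3 in Section 3. Standard tools are collected in the appendix. We write $\|\cdot\|$ for the $L^2$ norm and $\mathcal P$ for the Leray projector.

## 2. Global well-posedness for rough data

We first propagate condition (2), then prove the uniqueness criterion, and finally combine the two.

### 2.1. A priori estimates for the vorticity

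The drift may tilt horizontal lines, but diffusion still improves horizontal integrability. The reason is that the $x_1$-marginal of a transported density solves a one-dimensional parabolic equation.

**Lemma 4.** *Let $u\in\mathcal E^1_T$ be divergence free and $p\in[2,\infty)$. Let $z\in L^\infty_T(L^2)$ solve*
$$
\partial_tz+\operatorname{div}(uz)-\nu\partial_1^2z=\partial_1\sigma+g,\qquad z(0)=z_0\in L^2,
$$
*with $\sigma\in L^2_T(L^2\cap L^p)$ and $g\in L^1_T(L^2\cap L^p)$. Then, with $C$ independent of $p$,*
$$
\|z(t)\|_{L^p}\le\min\big\{\|z_0\|_{L^p},\,Ct^{-1/2}\|z_0\|_{\mathcal L_p}\big\}+\sqrt{p/\nu}\,\|\sigma\|_{L^2_t(L^p)}+\|g\|_{L^1_t(L^p)}.
$$

*Proof.* Solutions in $L^\infty_T(L^2)$ are unique. Indeed, if the data vanish, a mollification $z_\epsilon$ solves the equation up to an error tending to $0$ in $L^1_T(L^1)$ (Subsection 4.2). By convexity, the norm of this error bounds $\int(\sqrt{1+z_\epsilon^2}-1)\,dx$.

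By mollification and weak compactness we may therefore assume that all functions are smooth. By linearity we may treat $\sigma$, $g$ and $z_0$ separately.

For $\sigma$ we follow [DP]. Multiplying by $|z|^{p-2}z$ and using Young's inequality gives $\frac d{dt}\|z\|_{L^p}^2\le\frac{p-1}{2\nu}\|\sigma\|_{L^p}^2$.

The propagator of the homogeneous equation preserves positivity and is a contraction in every $L^q$. This handles $g$ and the $L^p$ part of $z_0$. Denoting by $\mathcal S$ the propagator from time $0$ to time $t$, it remains to prove
$$
\|\mathcal Sz_0\|_{L^p}\le Ct^{-1/2}\|z_0\|_{L^1_{x_1}(L^p_{x_2})}.\tag{3}
$$

Let $\varrho$ solve the adjoint equation $\partial_\tau\varrho-\operatorname{div}(u(t-\tau)\varrho)-\nu\partial_1^2\varrho=0$, starting from a probability density in $C_c^\infty$. Its marginal $\bar\varrho=\int\varrho\,dx_2$ has mass one and satisfies
$$
\partial_\tau\bar\varrho-\nu\partial_1^2\bar\varrho=\partial_1j,\qquad |j|\le\|u(t-\tau)\|_{L^\infty}\,\bar\varrho .
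$$
By Duhamel's formula and Hölder's inequality, $N(\tau):=\sup_{\tau'\le\tau}\sqrt{\tau'}\,\|\bar\varrho(\tau')\|_{L^\infty}$ obeys
$$
N(\tau)\le C+C\tau^{1/4}\|u\|_{L^4_T(L^\infty)}N(\tau).
$$
The norm of $u$ is finite by (27). Hence $N(\tau)\le2C$ for $\tau\le\tau_0$, for some $\tau_0>0$ independent of $t$ and $\varrho$. Restarting from time $t-\tau_0$ if $t>\tau_0$, we get $\|\bar\varrho(t)\|_{L^\infty}\le Ct^{-1/2}$.

By duality, $\|\mathcal Sm\|_{L^\infty}\le Ct^{-1/2}\|m\|_{L^1(\mathbb R)}$ for every function $m=m(x_1)$. Take $m(x_1)=\|z_0(x_1,\cdot)\|_{L^p}$. Hölder's inequality gives
$$
|\mathcal Sz_0|^p\le(\mathcal Sm)^{p-1}\,\mathcal S(|z_0|^pm^{1-p}).
$$
The last factor has integral at most $\|m\|_{L^1(\mathbb R)}$, and (3) follows. ∎

### 2.2. A uniqueness criterion

The weight $1/p$ will multiply $\partial_1u^2$ by $p$, so this entry has to be bounded.

**Lemma 5.** *Under the assumptions of Theorem 2, $\partial_1u^2\in L^1_T(L^\infty)$.*

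*Proof.* Let $V$ be divergence free and $c=\partial_1e^{\nu t\partial_1^2}V^2$. Then $\nabla c=\partial_1^2e^{\nu t\partial_1^2}(V^2,-V^1)$, so
$$
\|c\|_{L^\infty}\le C\|c\|_{L^4}^{1/2}\|\nabla c\|_{L^4}^{1/2}\le Ct^{-3/4}\|V\|_{L^4}.
$$
Since $u_0\in L^4$, by Duhamel's formula it suffices to show that $\theta e_2+f-u\cdot\nabla u\in L^1_T(L^4)$. Now $u\in L^4_T(L^\infty)$ by (27), and $\|\nabla u\|_{L^4}\le C\|\omega\|^{1/4}\|\omega\|_{L^6}^{3/4}$ belongs to $L^{4/3}(0,T)$. ∎

*Proof of Theorem 2.* Let $(\tilde\theta,\tilde u)$ be another Leray solution, and set $\delta\theta=\tilde\theta-\theta$, $\delta u=\tilde u-u$. Below, $k$ denotes various nonnegative functions in $L^1(0,T)$. Neither $k$ nor $C$ depends on the parameter $p\ge4$.

Define
$$
\phi=(1-\partial_1^2-p^{-2}\partial_2^2)^{-1}\delta\theta,\qquad\Phi=(\partial_1\phi,\,p^{-1}\partial_2\phi),\qquad E=\|\phi\|^2+\|\Phi\|^2 .
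$$
Then $\|\delta\theta\|_{H^{-1}}^2\le E$ and $\|\Phi\|_{L^4}\le C\|\phi\|_{H^2}\le Cp^2$.

*1. The velocity.* Add the two energy inequalities and subtract the identity for $2\int u\cdot\tilde u$. This identity is obtained by mollifying in space. One may pass to the limit in it because $u\cdot\nabla u\in L^1_T(L^2)$, and by (28) with $v=\tilde u$. We get
$$
\tfrac12\|\delta u(t)\|^2+\nu\int_0^t\|\partial_1\delta u\|^2\le\int_0^t\!\!\int\big(\delta\theta\,\delta u^2-(\delta u\cdot\nabla u)\cdot\delta u\big).
$$
Incompressibility gives $\|\nabla\delta u^2\|=\|\partial_1\delta u\|$. So (28) and Young's inequality yield
$$
\|\delta u(t)\|^2+\nu\int_0^t\|\partial_1\delta u\|^2\le\int_0^tk\,(\|\delta u\|^2+E).\tag{4}
$$

*2. The temperature.* We have $\partial_t\delta\theta=-\operatorname{div}(u\,\delta\theta+\tilde\theta\,\delta u)$, and the flux lies in $L^\infty_T(L^{4/3})$. Hence $\partial_t\phi\in L^\infty_T(L^2)$, the function $E$ is Lipschitz, and $\frac12E'=\int(u\,\delta\theta+\tilde\theta\,\delta u)\cdot\nabla\phi$. Expressing $\delta\theta$ in terms of $\phi$ and integrating by parts, we find
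$$
\tfrac12E'=\int\partial_1u^1\big(|\Phi_1|^2-|\Phi_2|^2\big)+\int\big(p\,\partial_1u^2+p^{-1}\partial_2u^1\big)\Phi_1\Phi_2+\int\tilde\theta\,\delta u^1\Phi_1+p\int\tilde\theta\,\delta u^2\Phi_2 .
$$

We use the following splitting. If $\|g\|_{L^p}\le b$ and $g^\sharp=|g|\mathbf 1_{|g|>eb}$, then
$$
|g|\le eb+g^\sharp,\qquad\|g^\sharp\|_{L^q}\le eb\,e^{-p/q}\quad(1\le q\le p).\tag{5}
$$

As $\partial_2u^1=\partial_1u^2-\omega$, the first two integrals are together at most
$$
2p\|\partial_1u^2\|_{L^\infty}E+\int g|\Phi|^2,\qquad g=|\partial_1u^1|+p^{-1}|\omega| .
$$
Since $H^1\hookrightarrow Y^{1/2}$, we have $\|g\|_{L^p}\le pk$. By Lemma 5 and (5) with $q=2$, these terms are bounded by $k(pE+p^5e^{-p/2})$.

For the third integral, apply (5) to $\tilde\theta$ with $b=Cp^{3/2}$ and $q=4$:
$$
\Big|\int\tilde\theta\,\delta u^1\Phi_1\Big|\le Cp^{3/2}\|\delta u\|\sqrt E+Cp^{7/2}e^{-p/4}.
$$
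The fourth integral contains the better component of $\delta u$, so
$$
p\Big|\int\tilde\theta\,\delta u^2\Phi_2\Big|\le Cp\|\tilde\theta\|_{L^4}\|\delta u^2\|_{H^1}\sqrt E\le\frac{\nu p}2\|\partial_1\delta u\|^2+Cp\,(E+\|\delta u\|^2).
$$

*3. Conclusion.* Set $Z=E+p\|\delta u\|^2$ and note that $p^{3/2}\|\delta u\|\sqrt E\le pZ$. Integrating the inequality for $E'$ and adding $p$ times (4), we obtain
$$
Z(t)\le\int_0^tk\,pZ+Cp^5e^{-p/4}.
$$
Let $t_*$ be the largest time such that the solutions agree on $[0,t_*]$. As $Z=0$ on that interval, Gronwall's lemma gives, for $t\ge t_*$,
$$
\|\delta\theta(t)\|_{H^{-1}}^2+\|\delta u(t)\|^2\le Cp^5\exp\Big(-\frac p4+p\int_{t_*}^tk\Big).
$$
If $\int_{t_*}^tk<1/4$, the right-hand side tends to $0$ as $p\to\infty$. Hence $t_*=T$. ∎

### 2.3. Proof of Theorem 1

Take the global solution of [DP] recalled in the introduction. It is a Leray solution, so $\theta\in L^\infty(Y^{3/2})$. Its vorticity solves the equation of Lemma 4 with $\sigma=\theta$ and $g=0$. Therefore $\|\omega(t)\|_{L^p}\le C_Tt^{-1/2}p^2$ for $p\ge4$, and the factor $t^{-1/2}$ may be dropped if $\omega_0\in Y^2$. The range $2\le p\le4$ follows by interpolation with $L^2$. In particular $\omega\in L^1_T(Y^2)$, and Theorem 2 applies. ∎

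## 3. Nonuniqueness above the threshold

This section proves Theorem 3. Put $Q(a,b)=\mathcal P\operatorname{div}(a\otimes b+b\otimes a)$. We shall construct an explicit divergence free field $U$ and a solution, with $w\ne0$ divergence free, of
$$
\begin{cases}\partial_t\theta_\pm+(U\pm w)\cdot\nabla\theta_\pm=0,&\theta_\pm(0)=\theta_0,\\ \partial_tw-\nu\partial_1^2w+Q(U,w)=\frac12\mathcal P\big((\theta_+-\theta_-)e_2\big),&w(0)=0.\end{cases}\tag{6}
$$
Both pairs $(\theta_\pm,U\pm w)$ then solve (1) with the force
$$
f=\partial_tU+U\cdot\nabla U-\nu\partial_1^2U+w\cdot\nabla w-\tfrac12(\theta_++\theta_-)e_2.\tag{7}
$$

The field $U$ acts successively in small balls $\dots,B_{n+1},B_n,B_{n-1},\dots$ In $B_n$ it turns a weak upward velocity $w$ into a much stronger horizontal dipole of $\theta_+-\theta_-$. This dipole creates an upward velocity in $B_{n-1}$. The whole chain is obtained by a fixed point argument.

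### 3.1. The background flow

Fix an integer $A\ge2$ with $A(\alpha-2)\ge121$. Let $J=100^9$ and $P=\log(100J)$, so that $J=e^{9P/10}$. Set
$$
t_n=n^{-20},\quad T_n=t_n-t_{n+1},\quad t_n'=t_{n+1}+\tfrac13T_n,\quad t_n''=t_{n+1}+\tfrac23T_n,
$$
$$
S_n=Pn^A,\quad\Lambda_n=e^{S_n},\quad h_n=\Lambda_n^{-1/5},\quad\varepsilon_n=\Lambda_n^{-2},\quad\gamma_n=n^{-100}S_n^{-1}.
$$
All indices run over $n\ge n_0$, where $n_0$ is large, and $T=t_{n_0}$. Let $B_n$ be the ball of center $(1/n,1/n)$ and radius $n^{-3}$. By rescaling a fixed profile, choose a smooth nondecreasing function $s_n(t)$ equal to $0$ for $t\le t_n'$ and to $S_n$ for $t\ge t_n''$. We often omit the index $n$.

We write $a\lesssim b$ if $a\le Cb$, and $a\lessapprox b$ if $a\le C_\delta\Lambda_n^\delta\,b$ for every $\delta>0$. We write $a\approx b$ if $a\lessapprox b\lessapprox a$. The constants depend only on $\nu$, $\alpha$ and fixed profiles, and never on $n$ or $n_0$. Note that
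$$
\dot s\lesssim Sn^{21},\qquad|\ddot s|\lesssim Sn^{42},\qquad\varepsilon_{n\pm1}\approx\varepsilon_n,
$$
although $\varepsilon_{n+1}/\varepsilon_n$ decays faster than any power of $n$.

**A horseshoe.** Let $\beta=1/(100J)$. Let $\varphi\ge0$ be smooth, supported in $[-\beta,\beta]$, with integral $2$. Let $\Sigma$ be smooth and equal to $j$ on $[j-\frac13,j+\frac13]$ for $j=1,\dots,J$. With $b_k=(k-\frac12)P$, consider on $[0,S]$ the equation
$$
y''=F(s,y):=y-\Sigma(y)\sum_{k=1}^{n^A}\varphi(s-b_k).\tag{8}
$$
The function $G=\frac12e^{-|\cdot|}*\varphi$ satisfies $G''=G-\varphi$ and $|G|,|G'|\le e^{\beta-|s|}$. Moreover $e^{-2\beta}\le G\le1$ on $[-\beta,\beta]$.

For $\mathbf j\in\{1,\dots,J\}^{n^A}$, set $y_{\mathbf j}=\sum_kj_kG(\cdot-b_k)$. Then $|y_{\mathbf j}|,|y_{\mathbf j}'|\le2J$, and for $|s-b_k|\le\beta$,
$$
|y_{\mathbf j}(s)-j_k|\le2J\beta+\frac{2Je^{2\beta}}{e^P-1}\le\frac1{20}.
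$$
Thus $y_{\mathbf j}$ solves (8), and $F(s,y)-F(s,y_{\mathbf j}(s))=y-y_{\mathbf j}(s)$ whenever $|y-y_{\mathbf j}(s)|\le\frac14$.

Write $\zeta=y-y_{\mathbf j}$ and consider the box of initial values
$$
|\zeta(0)+\zeta'(0)|\le\frac1{10\Lambda},\qquad|\zeta(0)-\zeta'(0)|\le\frac1{10}.
$$
For solutions starting in this box, $\zeta\pm\zeta'$ is multiplied by $e^{\pm s}$, so $|\zeta|\le\frac1{10}$ on $[0,S]$. The values $y(b_k)$ determine $\mathbf j$. Hence the $J^{n^A}=\Lambda^{9/10}$ boxes are disjoint.

**The velocity.** Let $\chi\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$, and let $\nabla^\perp=(-\partial_2,\partial_1)$. In coordinates centered at the center of $B_n$, define $U_n=U^V_n+U^H_n$ by
$$
U^V_n=\frac{\dot s\gamma}2\nabla^\perp\big[x_1^2\,\chi(n^3|x|)\big],\qquad U^H_n=-\frac{\dot sh^2}\gamma\nabla^\perp\Big[\chi\Big(\frac{x_1}{h^{1/3}}\Big)\chi\Big(\frac{x_2}{10Jh}\Big)\int_0^{x_2/h}F(s(t),y)\,dy\Big].
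$$
The field $U_n$ is smooth and supported in $[t_n',t_n'']\times B_n$. The spatial support of $U^H_n$ has area $\lesssim h^{4/3}$, and
$$
\|U^V_n\|_{W^{5,\infty}}\lesssim n^{-67},\qquad|\partial_1^i\partial_2^kU^H_n|\lesssim S^2n^{121}h^{1-k-i/3}\quad(i+k\le2).\tag{9}
$$
In particular,
$$
\|U^H_n\|_{H^k}\lessapprox h^{5/3-k}\ \ (k=0,1,2),\qquad\|\partial_1U^H_n\|_{H^1}\lessapprox h^{1/3},\qquad\|\nabla^2U_n\|_{L^\infty}\lessapprox h^{-1}.\tag{10}
$$
By the choice of $A$, we also have $\|\nabla U^H_n\|_{L^p}\lesssim S^\alpha e^{-S/(5p)}\lesssim p^\alpha$.

The terms $\partial_tU_n$ and $\partial_1^2U_n$ are bounded uniformly in $n$. So is $U_n\cdot\nabla U_n$, because $|U_n|\lessapprox h^{1/3}$ and $|\nabla U_n|\lessapprox1$ on the support of $U^H_n$. Therefore $U=\sum_nU_n$, which is supported in the unit ball and vanishes at $t=0$, satisfies
$$
U\in\mathcal E^1_T,\qquad\nabla U\in L^\infty_T(Y^\alpha),\qquad\partial_tU+U\cdot\nabla U-\nu\partial_1^2U\in L^\infty_T(L^\infty).\tag{11}
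$$

**The temperature profile.** On the rectangle $|x_1|\le h^{1/3}/2$, $|x_2|\le5Jh$, we have
$$
U_n=\dot s\,\big(h\gamma^{-1}F(s,x_2/h),\ \gamma x_1\big).
$$
There the flow $X$ of $U_n$ is that of (8), in the variables $(y,y')=(x_2/h,\gamma x_1/h)$.

In each box, place an affine copy of a fixed bump function with values in $[0,1]$. Let $\Theta_n$ be the sum of these bumps, $\mu=\int\Theta_n\,dx$, and $\bar\Theta(t)$ the transport of $\Theta_n$ by $X$. Then
$$
\mu\approx\Lambda^{9/10}\Lambda^{-1}h^2=h^{5/2},\qquad|\operatorname{supp}\Theta_n|\lesssim\mu,\qquad\|\nabla\bar\Theta(t)\|\lesssim\Lambda h^{-1}\sqrt\mu.\tag{12}
$$
Let $\ell(\xi)=\xi^2+\gamma\xi^1$ and $\ell'(\xi)=\xi^2-\gamma\xi^1$. For $a\in\operatorname{supp}\Theta_n$ and $|\xi|\le h/10$, the point $X(t,a)+\xi$ lies in the above rectangle. The increment $\delta U=U_n(t,X(t,a)+\xi)-U_n(t,X(t,a))$ satisfies
$$
\ell(\delta U)=\dot s\,\ell(\xi),\qquad\ell'(\delta U)=-\dot s\,\ell'(\xi).\tag{13}
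$$

### 3.2. The functional setting

We look for $w=\sum_nv_n$, where $v_n$ is the velocity produced by the $n$-th horseshoe. Its size away from $B_n$ will be about
$$
\rho_n(t):=\varepsilon_ne^{s_n(t)-S_n}\mathbf 1_{t>t_{n+1}}.
$$
Let $R=\sum_n\rho_n$ and $R^*=\sum_n\Lambda_n^{9/10}\rho_n$. Put $d_n(t)=tR(t)$ for $t\le t_n$ and $d_n(t)=R^*(t)$ for $t>t_n$. Finally, set
$$
\Omega_n=d_n+\Lambda_n^{9/10}\rho_n,\qquad D_n=d_n+\Lambda_n\rho_n .
$$
All these functions are nondecreasing, and $tR\le d_n\le R^*$. On $[0,t_n]$, the functions $\rho_m$ with $m<n$ vanish. Hence
$$
R\le2\varepsilon_{n+1}+\rho_n\le2\varepsilon_n,\qquad e^{-s_n}R\le3\varepsilon_{n+1},\qquad R^*\le2\Lambda_n^{-11/10}\qquad\text{on }[0,t_n].\tag{14}
$$
For $t>t_n$, splitting the sum at $m=n$ gives $R^*\le2\Lambda_n^{9/10}R$. So, on $[0,T]$,
$$
\Omega_n\le3\Lambda_n^{9/10}R,\qquad D_n\le3\Lambda_nR.\tag{15}
$$

Let $\mathcal K_n$ be the set of divergence free fields $v$ on $[0,T]\times\mathbb R^2$ with $v(0)=0$ and the following properties:

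- **(a)** $\|v\|_{\mathcal E^1_T}+\|\partial_tv\|_{L^2_T(L^2)}\le n^{-2}$;
- **(b)** $\|v\|_{L^1_t(L^\infty)}\le t_nd_n(t)+\Lambda_n^{9/10}\rho_n(t)$ for $t\le T$;
- **(c)** $\|v(t)\|_{W^{5,\infty}(B_m)}\le n^{-2}tR(t)+\rho_n(t)$ for $m\ne n$ and $t\le t_m$;
- **(d)** if $n>n_0$, then $v^2\ge\varepsilon_n\big(n^{-18}\mathbf 1_{t\ge t_n}-t_n\big)$ on $[0,t_{n-1}]\times B_{n-1}$.

This set is convex. It is compact in $C([0,T];L^2_{loc})$, by (a) and lower semicontinuity of the norms. It is nonempty: it contains $n^{-18}\varepsilon_n\psi(t)V(x)$, where $V\in C^\infty_c$ is divergence free and equals $e_2$ on the unit ball, and $\psi$ increases linearly from $0$ to $1$ on $[t_n'',t_n]$ and is constant on either side.

Fix $(v_n)\in\mathcal K:=\prod_n\mathcal K_n$, and set $w=\sum_nv_n$ and $W_n=w-v_n$. By (b) and (c),
$$
\|W_n(t)\|_{W^{5,\infty}(B_n)}\le2R(t)\ \ (t\le t_n),\qquad\|w\|_{L^1_t(L^\infty)}\le2R^*(t),\qquad\|w\|_{L^1_t(L^\infty(B_n))}\le3\Omega_n(t).\tag{16}
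$$
Let $X_\pm$ be the flows of $U\pm w$ (Subsection 4.2), and let $\Theta_{n,\pm}$ be the transports of $\Theta_n$ by these flows. All the estimates below are uniform on $\mathcal K$.

### 3.3. Amplification of the temperature difference

We first show that all the particles of the horseshoe are displaced in the same direction.

**Lemma 6.** *For almost every $a\in\operatorname{supp}\Theta_n$, each of the two displacements $\xi=\pm(X_\pm-X)(\cdot,a)$ has the form*
$$
\xi(t)=\frac{\lambda(t)}{2\gamma}(1,\gamma)+O\Big(\frac{\Omega_n(t)}\gamma\Big),\qquad0\le\lambda(t)\le2\lambda(t_n'')\frac{\rho_n(t)}{\varepsilon_n},
$$
*where $\lambda(t)=\ell(\xi(t_n''))\approx\Lambda\varepsilon_n$ for $t\ge t_n''$. Moreover $X_\pm(t,a)\in B_n$ for $t\le t_n$, and $\operatorname{dist}(X_\pm(t,a),B_n)\le m^{-3}$ for $m<n$ and $t\le t_m$.*

*Proof.* As long as $t\le t_n$ and $|\xi|\le h/10$, (13) gives
$$
\ell(\xi(t))=\int_0^te^{s(t)-s(\tau)}\ell\big(w(\tau,X_\pm)\big)\,d\tau,\qquad\ell'(\xi(t))=\int_0^te^{s(\tau)-s(t)}\ell'\big(w(\tau,X_\pm)\big)\,d\tau .
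$$
By (16), $|\ell'(\xi)|\lesssim\Omega_n$. We claim that
$$
e^{-s(t)}\ell(\xi(t))=I(t)+O(t_n^2\varepsilon_{n+1}),\qquad I(t):=\int_0^te^{-s(\tau)}\max\big\{v_{n+1}^2(\tau,X_\pm),0\big\}\,d\tau.\tag{17}
$$
Indeed, by (c), (d) and (14), the three quantities
$$
\max\{-v_{n+1}^2,0\},\qquad e^{-s}\gamma|v^1_{n+1}|,\qquad e^{-s}\sum_{m\ne n,n+1}|v_m|
$$
are $O(t_n\varepsilon_{n+1})$ on $[0,t_n]\times B_n$. For the remaining term $v_n$, (b) and (14) give
$$
\|v_n\|_{L^1_\tau(L^\infty)}\le2t_n^2\varepsilon_{n+1}+2h^{1/2}\varepsilon_ne^{s(\tau)}.
$$
An integration by parts then yields
$$
\int_0^te^{-s}\|v_n\|_{L^\infty}\,d\tau\le2t_n^2\varepsilon_{n+1}+2(1+S)h^{1/2}\varepsilon_n\le3t_n^2\varepsilon_{n+1}.
$$
This proves (17).

By (c) and (14), $I\lesssim t_n\varepsilon_{n+1}$. Since
$$
\xi=\frac{\ell(\xi)}{2\gamma}(1,\gamma)+\frac{\ell'(\xi)}{2\gamma}(-1,\gamma),
$$
we get $|\xi|\lessapprox\Lambda\varepsilon_n=h^5$. By continuity, the condition $|\xi|\le h/10$ therefore holds on all of $[0,t_n]$.

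On $[t_{n+1},t_n']$ we have $s=0$. So (d), applied to $v_{n+1}$, gives for $t\ge t_n'$
$$
I(t)\gtrsim n^{-18}T_n\varepsilon_{n+1}\gtrsim n\,t_n^2\varepsilon_{n+1}.
$$
Thus $\ell(\xi)=(1+O(1/n))\,e^sI$ on $[t_n',t_n]$. Define $\lambda=0$ for $t<t_n'$, $\lambda=\ell(\xi)$ on $[t_n',t_n'']$, and $\lambda=\ell(\xi(t_n''))$ afterwards. As $I$ is nondecreasing, $\lambda$ has the stated bounds. The formula for $\xi$ holds on $[0,t_n]$ by (16), since $\dot\xi=w(t,X_\pm)$ outside $[t_n',t_n'']$.

Finally, let $m<n$. Between times $t_n$ and $t_m$, the field $w$ moves a particle by at most $2R^*(t_m)\le m^{-3}$. On $[t_{m+1},t_m]$ the field $U$ is supported in $B_m$, at distance at least $m^{-2}/2$ from $B_n$. By continuity, the particle never meets the support of $U$ after time $t_n$. Its displacement during $[t_n,t]$ is thus at most $2R^*(t)\le2\Omega_n(t)$. ∎

We now choose the amplitude of the $n$-th piece of the temperature. Set
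$$
\sigma_n=\frac{\kappa_n}2(\Theta_{n,+}-\Theta_{n,-}),\qquad q_n=\frac{n^{-23}\varepsilon_n}{T_n},
$$
where $\kappa_n$ is determined by
$$
\int\ell(x)\,\sigma_n(t_n'',x)\,dx=\gamma q_n.\tag{18}
$$
By Lemma 6, $\kappa_n$ is well defined and positive, and $\kappa_n\mu\approx\Lambda^{-1}$. Hence $\kappa_n\approx h^{5/2}$ and $\kappa_n\sqrt\mu\approx h^{15/4}$.

**Lemma 7.** *For $t\le T$ we have*
$$
\|\sigma_n(t)\|\lessapprox h^{15/4},\qquad\|\sigma_n(t)\|_{H^{-1}}\lessapprox h^{15/4}D_n(t),\qquad\|\sigma_n(t)\|\lessapprox h^{-9/4}D_n(t).\tag{19}
$$
*Moreover $\sigma_n=-(\partial_1+\gamma\partial_2)\mathfrak m-\operatorname{div}\mathfrak r$, where $\mathfrak m(t)\ge0$ and $\mathfrak r(t)$ are measures carried by the segments $[X_-(t,a),X_+(t,a)]$, $a\in\operatorname{supp}\Theta_n$. Their total variations satisfy*
$$
|\mathfrak m(t)|\le q_n\frac{\rho_n(t)}{\varepsilon_n},\qquad|\mathfrak m(t)|=\frac{q_n}2\ \ (t\ge t_n''),\qquad|\mathfrak r(t)|\lessapprox h^{1/2}R(t).\tag{20}
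$$
*Finally,*
$$
\|\sigma_n\|_{L^1_t(H^{-3})}\lesssim n^{-23}\rho_n(t)+n^{-25}tR(t).\tag{21}
$$

*Proof.* The first bound in (19) follows from conservation of the $L^2$ norm. For smooth $\phi$,
$$
\int\sigma_n\phi\,dx=\frac{\kappa_n}2\int\Theta_n(a)\big(\phi(X_+)-\phi(X_-)\big)\,da.\tag{22}
$$
Lemma 6 gives $|X_+-X_-|\lessapprox D_n$. As the flows preserve measure, (29) bounds (22) by $\kappa_n\sqrt\mu\,D_n\|\nabla\phi\|$ in the sense of $\lessapprox$. This is the second bound.

The function $\Theta_{n,\pm}-\bar\Theta$ is transported by $U\pm w$, with source $\mp w\cdot\nabla\bar\Theta$. By (12) and (16), its $L^2$ norm is $\lesssim h^{-6}\sqrt\mu\,\Omega_n$. This gives the third bound.

Next, write $\phi(X_+)-\phi(X_-)$ in (22) as an integral along the segment, and insert the decomposition of Lemma 6. The terms containing $\lambda$ define $\mathfrak m$, and (18) gives its mass. The other terms define $\mathfrak r$, and by (15)
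$$
|\mathfrak r|\lesssim\kappa_n\mu\,\Omega_n/\gamma\lessapprox\Lambda^{-1/10}R .
$$
This proves (20).

Finite measures embed in $H^{-2}$, so for (21) it remains to bound $\int_0^t|\mathfrak m|$. If $t\le t_{n-1}$, this integral is at most $3T_nq_n\rho_n(t)/\varepsilon_n=3n^{-23}\rho_n(t)$. If $t>t_{n-1}$, it is at most $tq_n\le n^{-25}t\varepsilon_{n-1}\le n^{-25}tR(t)$. ∎

### 3.4. Estimates for the velocity

Let $\tilde v_n\in\mathcal E^1_T$ be the divergence free solution of the linear problem
$$
\partial_t\tilde v_n-\nu\partial_1^2\tilde v_n+Q(U_n,\tilde v_n+W_n)=\mathcal P(\sigma_ne_2),\qquad\tilde v_n(0)=0.\tag{23}
$$

**Proposition 8.** *If $n_0$ is large enough, then $\tilde v_n\in\mathcal K_n$ for all $n\ge n_0$.*

*Proof.* Write $\mathcal H=\partial_t-\nu\partial_1^2$ and $R_n(t)=R(\min\{t,t_n\})$. By (14), $R_n\le2\varepsilon_n=2h^{10}$.

*1. Properties (a) and (b).* Split $\tilde v_n=v^{\rm I}+v^{\rm II}+v^{\rm III}$, where the three parts vanish at $t=0$ and solve
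$$
\begin{aligned}
\mathcal Hv^{\rm I}+Q(U_n^V,v^{\rm I})&=-Q(U_n^V,W_n),\\
\mathcal Hv^{\rm II}+Q(U_n,v^{\rm II})&=-Q(U_n^H,W_n+v^{\rm I}),\\
\mathcal Hv^{\rm III}+Q(U_n,v^{\rm III})&=\mathcal P(\sigma_ne_2).
\end{aligned}
$$
We apply Lemma 9 of the appendix to each equation. By (9) and (16),
$$
\|v^{\rm I}\|_{\mathcal E^4_t}\lesssim n^{-67}R_n(t).
$$
Hence $\|W_n+v^{\rm I}\|_{W^{2,\infty}(B_n)}\lesssim R$ on $[0,t_n]$, and (10) gives
$$
\|v^{\rm II}\|_{\mathcal E^0_t}\lessapprox h^{2/3}tR_n(t),\qquad\|v^{\rm II}\|_{\mathcal E^1_t}\lessapprox h^{-1/3}tR_n(t).
$$
From (10) and (19),
$$
\|v^{\rm III}\|_{\mathcal E^0_t}\lessapprox h^{15/4}D_n(t),\qquad\|v^{\rm III}\|_{\mathcal E^1_t}\lessapprox\min\big\{h^{-9/4}D_n(t),\,h^{11/4}\big\}.
$$
Thus $\|\tilde v_n\|_{\mathcal E^1_T}\lessapprox h^{11/4}$. Equation (23) gives the same bound for $\partial_t\tilde v_n$ in $L^2_T(L^2)$, and (a) follows.

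Applying (27) to $v^{\rm II}$ and to $v^{\rm III}$ separately, we get
$$
\|v^{\rm II}\|_{L^1_t(L^\infty)}\lessapprox h^{1/6}tR(t),\qquad\|v^{\rm III}\|_{L^1_t(L^\infty)}\lessapprox h^{3/4}\big(d_n(t)+\Lambda\rho_n(t)\big).
$$
Also $\|v^{\rm I}\|_{L^1_t(L^\infty)}\lesssim n^{-67}tR(t)$. Since $t_n=n^{-20}$ and $\Lambda^{9/10}=h^{1/2}\Lambda$, (b) follows.

*2. Property (c).* Rewrite (23) as
$$
\mathcal H\tilde v_n=\mathcal P(\sigma_ne_2-N^H-N^V),
$$
where $N^*=\operatorname{div}(U_n^*\otimes Z+Z\otimes U_n^*)$ for $*=H,V$, and $Z=\tilde v_n+W_n$. Both terms are supported in $[0,t_n]\times B_n$. By $L^1\hookrightarrow H^{-2}$, Step 1 and (15),
$$
\|N^H\|_{H^{-3}}\lesssim\|U_n^H\|\,\|Z\|_{L^2(B_n)}\lessapprox h^{5/3}(R+h^{15/4}D_n)\lessapprox h^{5/12}R .
$$
Now apply the $H^{-3}$ estimate of Lemma 9 to $\tilde v_n$, with drift $U_n^V$ and source $\mathcal P(\sigma_ne_2-N^H)-Q(U_n^V,W_n)$. With (21), it gives $\|\tilde v_n(t)\|_{H^{-3}}\lesssim R(t)$ for $t\le t_n$. Hence $\|N^V\|_{H^{-4}}\lesssim n^{-67}R$, and
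$$
\|N^H+N^V\|_{L^1_t(H^{-4})}\lesssim n^{-67}tR_n(t).\tag{24}
$$

Let $\Gamma=\frac1{2\pi}\log|x|$. The kernel of $e^{\nu\tau\partial_1^2}\mathcal P$ is an average of horizontal translates of $\nabla^\perp\otimes\nabla^\perp\Gamma$. So its derivatives of order $k$ are $O(|x_2|^{-2-k})$, uniformly in $\tau$.

Suppose that $N$ is supported in the unit ball, at vertical distance at least $n^{-2}/2$ from $B_m$. Pairing $N$ with this kernel, cut off at scale $n^{-2}$ around the support of $N$, we obtain
$$
\|e^{\nu\tau\partial_1^2}\mathcal PN\|_{W^{5,\infty}(B_m)}\lesssim n^{2(2+5+4)}\|N\|_{H^{-4}}=n^{22}\|N\|_{H^{-4}}.\tag{25}
$$
By Lemma 6, the support condition holds for $\sigma_ne_2-N^H-N^V$ when $m\ne n$ and $t\le t_m$. Duhamel's formula, (21) and (24) then give
$$
\|\tilde v_n(t)\|_{W^{5,\infty}(B_m)}\lesssim n^{-1}\rho_n(t)+n^{-3}tR(t),
$$
which implies (c).

*3. Property (d).* Let $t\le t_{n-1}$ and $x\in B_{n-1}$. By (24) and (25), the terms $N^H$ and $N^V$ contribute $O(n^{-45}\varepsilon_n)$ to $\tilde v_n^2(t,x)$. The contribution of $\sigma_n$ is
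$$
\int_0^t\big(K_{t-\tau}*\sigma_n(\tau)\big)(x)\,d\tau,\qquad K_\tau=e^{\nu\tau\partial_1^2}\partial_1^2\Gamma .
$$
For $y$ in the support of $\mathfrak m(\tau)$ or $\mathfrak r(\tau)$, we have $x-y=(r,r)+O(n^{-3})$, with $r=\frac1{n(n-1)}$. At such points $\nabla K_{t-\tau}=\nabla\partial_1^2\Gamma+O(t_{n-1}n^{10})$. Moreover
$$
-\partial_1^3\Gamma(r,r)=-\frac1\pi\operatorname{Re}\frac1{(r+ir)^3}=\frac1{4\pi r^3}.
$$
Therefore $|\nabla K_{t-\tau}|\lesssim n^6$ and $-(\partial_1+\gamma\partial_2)K_{t-\tau}\gtrsim n^6$ at $x-y$.

By (20) and $R(t)\le2\varepsilon_{n-1}$, the contribution of $\mathfrak r$ is $\lessapprox h^{1/2}\varepsilon_n$ in absolute value. That of $\mathfrak m$ is nonnegative, and for $t\ge t_n$ it is $\gtrsim n^6q_nT_n=n^{-17}\varepsilon_n$. The errors add up to less than $t_n\varepsilon_n$, and (d) follows. ∎

### 3.5. Proof of Theorem 3

By Proposition 8, the map $(v_n)\mapsto(\tilde v_n)$ sends $\mathcal K$ into itself. In the product topology, $\mathcal K$ is nonempty, convex, compact and metrizable.

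The map is continuous. Along a convergent sequence of $\mathcal K$, the fields $w$ converge in $C([0,T];L^2_{loc})$, by (a). By compactness and uniqueness for the transport equation, $\Theta_{n,\pm}(t)$ converges weakly in $L^2$ for every $t$, and the supports stay in the unit ball. So $\kappa_n$ converges, by (18). Every limit point of $\tilde v_n$ in $\mathcal K_n$ then solves the limit problem (23), whose solution is unique.

The Schauder–Tychonoff theorem provides a fixed point. For this fixed point, set
$$
\theta_0=\sum_n\kappa_n\Theta_n,\qquad\theta_\pm=\sum_n\kappa_n\Theta_{n,\pm}.
$$
As $\sum_n\kappa_n<\infty$, the function $\theta_0$ is continuous and $\theta_\pm$ are bounded. All three are supported in the unit ball. Since $\tilde v_n+W_n=w$, summing (23) over $n$ gives (6). By (18), $\Theta_{n,+}\ne\Theta_{n,-}$, so $w\ne0$.

It remains to check the regularity. By (a), $w\in\mathcal E^1_T$. Its vorticity $z$ solves
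$$
\partial_tz+\operatorname{div}(Uz)-\nu\partial_1^2z=\tfrac12\partial_1(\theta_+-\theta_-)-\sum_nw\cdot\nabla\operatorname{curl}U_n,\qquad z(0)=0 .
$$
By (10), (14) and (16), the $n$-th term of the sum has norm $\lessapprox h_n^{-1}\Lambda_n^{-11/10}=h_n^{9/2}$ in $L^1_T(L^2\cap L^\infty)$. Lemma 4 therefore gives $z\in L^\infty_T(Y^{1/2})$. In particular $w\in L^\infty_T(W^{1,p})$ for all $p\in[2,\infty)$.

Together with (11), this shows that the velocities $U\pm w$ and the force (7) have the required regularity. ∎

## 4. Appendix

### 4.1. Some inequalities

The embedding $H^1\hookrightarrow Y^{1/2}$ is classical; a proof is in [DP]. Applying the one-dimensional inequality $\sup|g|^2\le\|g\|\,\|g'\|$ in each variable gives
$$
\|gk\|^2\le\|g\|\,\|\partial_1g\|\,\|k\|\,\|\partial_2k\|,\qquad\|g\|_{L^\infty}^4\le C\|g\|\,\|\partial_1g\|\,\|\partial_2g\|\,\|\partial_1\partial_2g\|.\tag{26}
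$$
The second inequality implies that elements of $\mathcal E^1_t$ are continuous in $x$ at almost every time, and that
$$
\|v\|_{L^4_t(L^\infty)}\le C\|v\|_{\mathcal E^0_t}^{1/2}\|v\|_{\mathcal E^1_t}^{1/2}.\tag{27}
$$

If $u$ and $v$ are divergence free, then
$$
(v\cdot\nabla u)\cdot v=\partial_1u^1\big(|v^1|^2-|v^2|^2\big)+(\partial_1u^2+\partial_2u^1)\,v^1v^2 .
$$
As in [DW], (26) and $\partial_2v^2=-\partial_1v^1$ give $\|v^1v^2\|\le\|v\|\,\|\partial_1v\|$. Using (26) also for the product $v\,\partial_1u^1$, we get
$$
\int|(v\cdot\nabla u)\cdot v|\le C\|\partial_1u\|_{H^1}\|v\|^{3/2}\|\partial_1v\|^{1/2}+C\|\nabla u\|\,\|v\|\,\|\partial_1v\|.\tag{28}
$$

Finally, the Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^2$, and smooth functions satisfy
$$
|\phi(x)-\phi(y)|\le C|x-y|\big(\mathcal M|\nabla\phi|(x)+\mathcal M|\nabla\phi|(y)\big).\tag{29}
$$

### 4.2. Linear equations

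We use the following results of DiPerna and Lions [DL]. Let $b\in L^1_T(H^1\cap L^\infty)$ be divergence free.

- If $z\in L^\infty_T(L^2)$ and the subscript $\epsilon$ denotes mollification in space, then $b\cdot\nabla z_\epsilon-(\operatorname{div}(bz))_\epsilon\to0$ in $L^1_T(L^1)$.
- For $z_0\in L^2$ and $g\in L^1_T(L^2)$, the equation $\partial_tz+\operatorname{div}(bz)=g$ has a unique solution in $L^\infty_T(L^2)$, and $\|z(t)\|\le\|z_0\|+\|g\|_{L^1_t(L^2)}$.
- If $g=0$, this solution is the image of $z_0$ under a measure preserving flow, almost all of whose trajectories are integral curves of $b$.

**Lemma 9.** *Let $T\le1$ and let $U$ be smooth, compactly supported and divergence free. For $\sigma\in L^2_T(L^2)$ and $g\in L^1_T(H^1)$, the problem*
$$
\partial_tv-\nu\partial_1^2v+Q(U,v)=\mathcal P(\sigma e_2+g),\qquad v(0)=0
$$
*has a unique divergence free solution in $\mathcal E^1_T$. With $C$ depending only on $\nu$ and a bound for $\|U\|_{\mathcal E^1_T}$,*
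$$
\|v\|_{\mathcal E^0_t}\le C\big(\|\sigma\|_{L^2_t(H^{-1})}+\|g\|_{L^1_t(L^2)}\big),
$$
$$
\|v\|_{\mathcal E^1_t}\le C\big(\|\sigma\|_{L^2_t(L^2)}+\|g\|_{L^1_t(H^1)}+\|\nabla^2U\|_{L^\infty_T(L^\infty)}\|v\|_{\mathcal E^0_t}\big).
$$
*If $\|U\|_{L^\infty_T(W^{5,\infty})}\le1$, then also*
$$
\|v\|_{\mathcal E^4_t}\le C\|\sigma e_2+g\|_{L^1_t(H^4)},\qquad\|v(t)\|_{H^{-3}}\le C\|\sigma e_2+g\|_{L^1_t(H^{-3})}.
$$

*Proof.* For the first estimate, test the equation with $v$. Then use (28), the bound $|\int\sigma v^2|\le\|\sigma\|_{H^{-1}}(\|v\|+\|\partial_1v\|)$, and Gronwall's lemma.

For the second, note that $z=\operatorname{curl}v$ solves
$$
\partial_tz+U\cdot\nabla z-\nu\partial_1^2z=\partial_1\sigma+\operatorname{curl}g-v\cdot\nabla\operatorname{curl}U,
$$
and test with $z$. These two estimates give uniqueness, and existence by Friedrichs' method.

The third is the $H^4$ energy estimate. The top order transport term cancels, and the other terms contain at most five derivatives of $U$. The fourth follows by duality from the same estimate in $H^3$ for the adjoint equation. ∎

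## References

[BBC] A. Bohun, F. Bouchut, G. Crippa, *Lagrangian flows for vector fields with anisotropic regularity*, Ann. Inst. H. Poincaré Anal. Non Linéaire 33 (2016).

[C] D. Chae, *Global regularity for the 2D Boussinesq equations with partial viscosity terms*, Adv. Math. 203 (2006).

[CM] D. Córdoba, L. Martínez-Zoroa, *Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$ force*, arXiv:2309.08495.

[DL] R. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).

[DM] M. Dolce, G. Mescolini, *Self-similar instability and forced nonuniqueness: an application to the 2D Euler equations*, arXiv:2411.18452.

[DP] R. Danchin, M. Paicu, *Global existence results for the anisotropic Boussinesq system in dimension two*, Math. Models Methods Appl. Sci. 21 (2011); arXiv:0809.4984.

[DW] J. Demmel, E. Wiedemann, *Energy rigidity and weak-strong uniqueness for the 2D anisotropic Navier–Stokes equations*, arXiv:2608.19931.

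[HL] T. Hou, C. Li, *Global well-posedness of the viscous Boussinesq equations*, Discrete Contin. Dyn. Syst. 12 (2005).

[I] M. Iacobelli, *A new perspective on Wasserstein distances for kinetic problems*, Arch. Ration. Mech. Anal. 244 (2022).

[LLT] A. Larios, E. Lunasin, E. S. Titi, *Global well-posedness for the 2D Boussinesq system with anisotropic viscosity and without heat diffusion*, J. Differential Equations 255 (2013); see also arXiv:1010.5024.

[LZZ] S. Liang, P. Zhang, R. Zhu, *Deterministic and stochastic 2D Navier–Stokes equations with anisotropic viscosity*, J. Differential Equations 275 (2021).

[M] E. Miot, *A uniqueness criterion for unbounded solutions to the Vlasov–Poisson system*, Comm. Math. Phys. 346 (2016).

[PZ] M. Paicu, N. Zhu, *On the striated regularity for the 2D anisotropic Boussinesq system*, arXiv:1905.01499.

[V] M. Vishik, *Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, I and II*, arXiv:1805.09426 and 1805.09440.

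[ZW] Zhou, Wu, *$H^1$-uniqueness, stability and decay for anisotropic Navier–Stokes and Boussinesq equations*, as cited in [DW].
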